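\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Parametrizing Rectifiable Sets by a Flow]{Parametrizing Rectifiable Sets with Carleson and Poincar\'e-type Conditions by a Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\R^{n+1}$ be an $n$-Ahlfors regular rectifiable set that supports a Poincar\'e-type inequality. Merhej proved that if the oscillation of the unit normal of $M$ satisfies a small Carleson-type condition, then $M$ locally lies in the image of an $n$-plane under a bi-Lipschitz map of $\R^{n+1}$. Her proof rests on the David--Toro parametrization theorem for sets with holes. We give a short proof that uses no parametrization theorem. The map is the flow of one explicit vector field, with scale in the role of time, and its bi-Lipschitz constant is $1+O(\epsilon)$ when the Carleson integral is at most $\epsilon^2$.
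\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Reifenberg's work on the Plateau problem \cite{Re} showed that a set which stays near a plane in every ball can be parametrized by a plane. The parametrization is in general only bi-H\"older, as snowflake curves show. Since the work of Jones \cite{J} and Toro \cite{To}, it has been understood that bi-Lipschitz estimates come from summing the \emph{squares} of the approximation errors over all scales. David and Toro \cite{DT} proved a very general theorem of this kind. It allows the set to have holes, and it produces a bi-Lipschitz map of the whole ambient space.

For a hypersurface, flatness can also be measured by the oscillation of the unit normal. Semmes \cite{Se} studied smooth hypersurfaces whose normal has small BMO norm, and Toro \cite{To} parametrized them in a bi-Lipschitz way under a square-summability condition on that oscillation. Merhej \cite{M1} replaced smoothness by rectifiability and a Poincar\'e-type inequality. Her theorem is the subject of this paper.

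Let $M\subset\R^{n+1}$ be an $n$-Ahlfors regular rectifiable set with constant $C_M$, and let $\mu$ be the restriction of $\mathcal H^n$ to $M$. Write $f_{x,r}$ for the $\mu$-average of $f$ on $B_r(x)$ and $\nabla^M f$ for the tangential gradient. The Poincar\'e-type inequality asks that
\begin{equation}\label{poincare}
\fint_{B_r(x)}|f-f_{x,r}|\,d\mu\le C_P\,r\left(\fint_{B_{2r}(x)}|\nabla^Mf|^2\,d\mu\right)^{1/2}
\end{equation}
for all $x\in M$, $r>0$, and locally Lipschitz $f:\R^{n+1}\to\R$. Given a measurable choice $\nu$ of unit normal to $M$, set
\[
\alpha(x,r)=\left(\fint_{B_r(x)}|\nu-\nu_{x,r}|^2\,d\mu\right)^{1/2}.
\]

\begin{theorem}[cf.\ \cite{M1}, Theorem 1.5]\label{main}
Let $M\subset B_1(0)$ be an $n$-Ahlfors regular rectifiable set that contains the origin and satisfies \eqref{poincare}, and put $E=M\cap B_{10^{-3}}(0)$. There are positive constants $\epsilon_0$ and $C_0$, depending only on $n$, $C_M$ and $C_P$, with the following property. Suppose that $0<\epsilon\le\epsilon_0$ and that, for some choice of unit normal,
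\begin{equation}\label{carleson}
\int_0^1\alpha(x,r)^2\,\frac{dr}{r}\le\epsilon^2\qquad\text{for all }x\in E.
\end{equation}
Then there are an affine $n$-plane $\Sigma_0$ and a $(1+C_0\epsilon)$-bi-Lipschitz bijection $g:\R^{n+1}\to\R^{n+1}$ such that
\begin{enumerate}
\item[(a)] $g(z)=z$ whenever $d(z,\Sigma_0)\ge2$;
\item[(b)] $|g(z)-z|\le C_0\epsilon$ for all $z\in\R^{n+1}$;
\item[(c)] $g(\Sigma_0)$ is $C_0\epsilon$-Reifenberg flat;
\item[(d)] $E\subset g(\Sigma_0)$.
\end{enumerate}
\end{theorem}

Taking $\epsilon=\epsilon_0$ gives the statement in \cite{M1}, where the bi-Lipschitz constant is an unspecified $K(n,C_M,C_P)$. One can only ask for an inclusion in (d), because $M$ may have holes \cite{M2}.

The proofs we know, in \cite{M1} and in its sequel \cite{M2} on higher codimension, build a coherent collection of balls and planes and then invoke Theorems 2.15 and 2.23 of \cite{DT}. Those theorems take up Sections 3--11 of that memoir. They require an inductive description of approximating surfaces as Lipschitz graphs, distortion estimates along these surfaces, a field of isometries between their tangent planes, and a separate extension to the ambient space.

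Our proof has none of these steps. We average affine functions with a partition of unity to get one smooth function $u(y,t)$, which behaves like a signed distance to $M$ seen at scale $t$. We then follow the vector field
\begin{equation}\label{field}
V=u\,\nabla w-w\,\nabla u,\qquad w=\frac{\partial_tu}{|\nabla u|^2},
\end{equation}
from $t=1$ down to $t=0$. Its flow carries the zero sets of the functions $u(\cdot,t)$ onto one another. If $u(\cdot,t)$ is the signed distance to a moving plane, the flow consists of rigid motions. In general the symmetric part of $\nabla V$, which is all that changes lengths, equals $u\nabla^2w-w\nabla^2u$. The second term is quadratic in $\alpha$, so \eqref{carleson} controls it. The first term is only linear in $\alpha$, but the factor $u$ makes it integrable along every trajectory. Thus a single estimate covers the surface, its holes and the ambient space. Apart from basic facts about ordinary differential equations, the only outside tool is Whitney's partition of unity.

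Several ingredients have earlier sources. Testing \eqref{poincare} on the linear function given by the average normal, and working with centers of mass, are ideas from \cite{M1}; we reprove what we need in Lemma \ref{compare}. Letting the approximating planes, rather than the set, govern the construction is the viewpoint of \cite{DT}. Hong and Wang \cite{HW1,HW2} simplified the classical Reifenberg theorem by constructing the approximating surfaces globally, in \cite{HW1} as level sets of a mollified function, and Naber \cite{N} uses smooth approximate distance functions for the same purpose. Whitney extensions of compatible affine maps appear in \cite{ABT}. Integrating a vector field to trivialize a deformation is Moser's method \cite{Mo}, and bounding the distortion of a flow through the symmetrized gradient is familiar from Reimann's work \cite{Rei}. What we have not found elsewhere is the use of the field \eqref{field} to build a Reifenberg parametrization. Our argument is specific to codimension one and does not recover the general theorem of \cite{DT}.

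Section \ref{prelim} fixes notation and recalls the partition of unity. Section \ref{calculus} contains two short calculus lemmas. In Section \ref{proof} we prove Theorem \ref{main}, and then observe that the same proof gives the variant stated as Theorem 4.8 in \cite{M1}.

\section{Preliminaries}\label{prelim}

We write $B_r(x)$ for an open ball in $\R^{n+1}$ and $d(y,S)$ for the distance from a point to a set. For functions of $(y,t)\in\R^{n+1}\times(0,\infty)$, the symbol $\nabla$ denotes differentiation in $y$ alone, and $D$ denotes differentiation in all variables. Matrices carry the operator norm. The letter $C$ stands for constants that depend only on $n$, $C_M$ and $C_P$.

\begin{definition}
A closed set $M\subset\R^{n+1}$ is \emph{$n$-Ahlfors regular} with constant $C_M$ if $C_M^{-1}r^n\le\mu(B_r(x))\le C_Mr^n$ for all $x\in M$ and $0<r<1$.
\end{definition}

Rectifiability enters only through the existence of an approximate tangent plane $T_yM$ at $\mu$-almost every $y$. A unit normal $\nu(y)$ is a unit vector orthogonal to $T_yM$. For smooth $f$, the tangential gradient $\nabla^Mf(y)$ is the orthogonal projection of $\nabla f(y)$ onto $T_yM$.

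\begin{definition}
A map $g$ is \emph{$K$-bi-Lipschitz} if $K^{-1}|z-z'|\le|g(z)-g(z')|\le K|z-z'|$ for all $z,z'$.
\end{definition}

\begin{definition}
A set $S\subset\R^{n+1}$ is \emph{$\delta$-Reifenberg flat} if for all $p\in S$ and $0<r\le1$ there is an $n$-plane $P$ through $p$ such that $d(\cdot,P)\le\delta r$ on $S\cap B_r(p)$ and $d(\cdot,S)\le\delta r$ on $P\cap B_r(p)$.
\end{definition}

(In \cite{M1} this is required only for $r\le10^{-4}$.) Finally, for a nonempty set $E\subset\R^{n+1}$, put
\[
H=\R^{n+1}\times(0,\infty),\qquad \rho(y,t)=t+d(y,E).
\]
Since $t>0$, for each $(y,t)\in H$ there is some $x\in E$ with $|y-x|\le\rho(y,t)$.

\begin{lemma}[Whitney; see \cite{St}, Chapter VI, \S1]\label{whitney}
There are a smooth, locally finite partition of unity $\{\phi_i\}$ on $H$ and numbers $r_i>0$ such that no point lies in more than $C(n)$ of the supports, and
\[
\diam(\spt\phi_i)\le2r_i,\qquad r_i\le\rho\le10r_i\ \text{ on }\spt\phi_i,\qquad |D^k\phi_i|\le C(n)\,r_i^{-k}\quad(0\le k\le3).
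\]
\end{lemma}

This is the restriction to $H$ of the usual partition of unity for the complement of $F=\overline E\times\{0\}$ in $\R^{n+2}$. There $\phi_i$ is supported in $\frac54Q_i$ for a cube with $\diam Q_i\le d(Q_i,F)\le4\diam Q_i$. One takes $r_i=\frac78\diam Q_i$ and uses $d(\cdot,F)\le\rho\le\sqrt2\,d(\cdot,F)$.

\section{A Calculus Digression}\label{calculus}

The two lemmas of this section do not involve $M$. The first records the cancellations behind the choice of \eqref{field}.

\begin{lemma}\label{identities}
Let $u$ be smooth on $H$ with $\nabla u\ne0$, and define $w$ and $V$ by \eqref{field}. Then, for every $\xi\in\R^{n+1}$,
\begin{align}
\partial_tu+\langle\nabla u,V\rangle&=u\,\langle\nabla u,\nabla w\rangle,\label{transport}\\
\langle(\nabla V)\xi,\xi\rangle&=\big\langle(u\,\nabla^2w-w\,\nabla^2u)\xi,\xi\big\rangle.\label{strain}
\end{align}
\end{lemma}

\begin{proof}
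The first identity holds because $w|\nabla u|^2=\partial_tu$. For the second, compute
\begin{equation}\label{gradV}
\partial_jV_k=u\,\partial_j\partial_kw-w\,\partial_j\partial_ku+(\partial_ju\,\partial_kw-\partial_ku\,\partial_jw),
\end{equation}
and note that the term in parentheses is antisymmetric in $j$ and $k$.
\end{proof}

The second lemma will give Reifenberg flatness.

\begin{lemma}\label{zeroset}
Let $r>0$ and $0<\delta\le\frac1{10}$. Suppose that $f\in C^2(\R^{n+1})$ satisfies $|\nabla f|\ge\frac12$ and $|\nabla^2f|\le\delta/r$. Let $Z=\{f=0\}$, and let $P$ be the tangent plane to $Z$ at a point $q\in Z$. Then $d(\cdot,P)\le10\delta r$ on $Z\cap B_{2r}(q)$, and $d(\cdot,Z)\le10\delta r$ on $P\cap B_{2r}(q)$.
\end{lemma}

\begin{proof}
Put $e=\nabla f(q)/|\nabla f(q)|$. By Taylor's formula,
\[
\left|\frac{f(y)}{|\nabla f(q)|}-\langle e,y-q\rangle\right|\le9\delta r\qquad\text{for }y\in B_{3r}(q).
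\]
This gives the first claim. It also shows that for $y\in P\cap B_{2r}(q)$, the function $f$ has opposite signs at the two points $y\pm10\delta re$, and so vanishes between them.
\end{proof}

\section{A bi-Lipschitz image of an $n$-plane that contains $E$}\label{proof}

From now on $M$, $E$, $\nu$ and $\epsilon$ are as in Theorem \ref{main}, and $\epsilon_0$ is small in terms of $n$, $C_M$ and $C_P$. We first attach an affine function to each ball and compare nearby ones (Lemma \ref{compare}). We then glue them into the function $u$ (Theorem \ref{defining}), and finally integrate \eqref{field}.

\begin{lemma}\label{small}
We have $\alpha(x,r)\le C\epsilon$ for all $x\in E$ and $0<r\le\frac1{10}$.
\end{lemma}

\begin{proof}
The average minimizes the mean square deviation. So, by Ahlfors regularity,
\begin{equation}\label{monotone}
\alpha(x,r)^2\le\fint_{B_r(x)}|\nu-\nu_{x,s}|^2\,d\mu\le C\alpha(x,s)^2\qquad\text{for }r\le s<10r.
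\end{equation}
Integrate over these $s$ against $ds/s$ and use \eqref{carleson}.
\end{proof}

For a ball $B$ centered on $M$, define
\[
\nu_B=\fint_B\nu\,d\mu,\qquad c_B=\fint_By\,d\mu(y)\in B,\qquad \ell_B(y)=\langle\nu_B,y-c_B\rangle.
\]
Since $|\nu|=1$, we have $|\nu_{x,r}|^2=1-\alpha(x,r)^2$. The next lemma is our only use of \eqref{poincare}.

\begin{lemma}\label{compare}
Let $x\in M$ and $0<r\le\frac1{20}$. There is an affine function $L$ with $\nabla L=\nu_{x,2r}$ such that, for every ball $B\subset B_r(x)$ centered on $M$ and of radius at least $r/150$,
\[
|\ell_B-L|+r\,|\nabla\ell_B-\nabla L|\le Cr\,\alpha(x,2r)\qquad\text{on }B_r(x).
\]
\end{lemma}

\begin{proof}
Let $L(y)=\langle\nu_{x,2r},y-c_{B_r(x)}\rangle$, which has mean zero on $B_r(x)$. As $\nu(y)$ projects to zero on $T_yM$, we have $|\nabla^ML|\le|\nu_{x,2r}-\nu|$ almost everywhere. Hence \eqref{poincare} gives
\[
\fint_{B_r(x)}|L|\,d\mu\le C_P\,r\,\alpha(x,2r).
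\]
Since $\mu(B_{2r}(x))\le C\mu(B)$, it follows that
\[
|L(c_B)|=\left|\fint_BL\,d\mu\right|\le Cr\,\alpha(x,2r),\qquad
|\nu_B-\nu_{x,2r}|\le\fint_B|\nu-\nu_{x,2r}|\,d\mu\le C\alpha(x,2r).
\]
To conclude, write $\ell_B(y)-L(y)=\langle\nu_B-\nu_{x,2r},y-c_B\rangle-L(c_B)$.
\end{proof}

Let $B_*=B_{10^{-4}}(0)$ and $\ell_*=\ell_{B_*}$. For $x\in E$, put $a_x(r)=\alpha(x,30r)$ if $0<r\le10^{-3}$, and $a_x(r)=0$ if $r>10^{-3}$. By Lemma \ref{small} and \eqref{carleson},
\begin{equation}\label{abounds}
a_x\le C\epsilon\qquad\text{and}\qquad\int_0^\infty a_x(r)^2\,\frac{dr}{r}\le\epsilon^2.
\end{equation}

\begin{theorem}\label{defining}
There is a smooth function $u$ on $H$ such that $u(y,t)=\ell_*(y)$ wherever $\rho(y,t)>10^{-3}$, and
\begin{equation}\label{usize}
|u|\le C\rho,\qquad\tfrac12\le|\nabla u|\le2\qquad\text{on }H.
\end{equation}
Moreover, whenever $x\in E$ and $|y-x|\le\rho=\rho(y,t)$, we have at $(y,t)$
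\begin{equation}\label{uderiv}
|\partial_tu|+\rho\,|D^2u|+\rho^2|D^3u|\le Ca_x(\rho).
\end{equation}
\end{theorem}

\begin{proof}
Take $\phi_i$ and $r_i$ from Lemma \ref{whitney}, and choose $x_i\in E$ with $|y-x_i|\le12r_i$ for all $(y,t)\in\spt\phi_i$. Let $B_i=B_{r_i}(x_i)$ if $r_i\le10^{-4}$, and $B_i=B_*$ otherwise. Define
\[
u(y,t)=\sum_i\phi_i(y,t)\,\ell_{B_i}(y).
\]
Fix $(y,t)$ and $x$ as in the statement. Only the indices with $(y,t)\in\spt\phi_i$ matter, and for these $\rho/10\le r_i\le\rho$.

If $\rho>10^{-3}$, all these balls $B_i$ equal $B_*$, so $u=\ell_*$ near $(y,t)$. The left side of \eqref{uderiv} then vanishes. Also \eqref{usize} holds, because $|\ell_*(y)|\le|y-c_{B_*}|\le3\rho$ and $|\nabla\ell_*|^2=1-\alpha(0,10^{-4})^2$.

If $\rho\le10^{-3}$, put $r=15\rho$. Each of these balls has radius at least $\rho/10=r/150$ and lies in $B_r(x)$. Indeed, if $r_i\le10^{-4}$ then $|x_i-x|+r_i\le14\rho$; otherwise $\rho>10^{-4}$ and $|x|+10^{-4}\le11\rho$. In particular $|\ell_{B_i}(y)|\le2r$, so $|u|\le30\rho$. Let $L$ be given by Lemma \ref{compare}. Leibniz's rule, applied to $u-L=\sum_i\phi_i\,(\ell_{B_i}-L)$, gives
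\[
|D^k(u-L)|\le C\rho^{1-k}a_x(\rho)\qquad\text{at }(y,t),\quad1\le k\le3.
\]
The remaining claims follow, since $L$ is affine, does not depend on $t$, and satisfies $|\nabla L|^2=1-a_x(\rho)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be as in Theorem \ref{defining}, and define $w$ and $V$ by \eqref{field}. Suppose that $x\in E$ and $|y-x|\le\rho(y,t)$. Differentiating the quotient that defines $w$, and using \eqref{usize}, \eqref{uderiv} and $a_x\le C\epsilon$, we get at $(y,t)$
\begin{equation}\label{wderiv}
|w|+\rho\,|\nabla w|+\rho^2|\nabla^2w|\le Ca_x(\rho).
\end{equation}
By \eqref{strain}, at the same point and for all $\xi$,
\begin{equation}\label{strainbound}
|\langle(\nabla V)\xi,\xi\rangle|\le C\left(\frac{\epsilon\,|u|}{\rho^2}+\frac{a_x(\rho)^2}{\rho}\right)|\xi|^2.
\end{equation}
Since such an $x$ always exists, \eqref{usize} and \eqref{wderiv} also show that, for $\epsilon_0$ small,
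\begin{equation}\label{speed}
|V|\le C\epsilon\le\frac12\qquad\text{and}\qquad|\langle\nabla u,\nabla w\rangle|\le\frac1{4\rho}\qquad\text{on }H.
\end{equation}

\medskip\noindent\emph{Step 1: the map.}
As $V$ is smooth and bounded, the equation
\[
\partial_tg_t(z)=V(g_t(z),t),\qquad g_1(z)=z,
\]
defines diffeomorphisms $g_t$ of $\R^{n+1}$ for $0<t\le1$. By \eqref{speed}, they converge uniformly as $t\to0$ to a continuous map $g$, and
\begin{equation}\label{close}
|g-g_t|\le C\epsilon t\le t/2.
\end{equation}
Taking $t=1$ proves (b). Let $\Sigma_0=\{\ell_*=0\}$, which is the zero set of $u(\cdot,1)=\ell_*$. This plane meets $B_*$, and $V(y,t)=0$ when $d(y,E)>10^{-3}$. This proves (a).

\medskip\noindent\emph{Step 2: one trajectory.}
Fix $z\in\R^{n+1}$ and $s\in(0,1]$, and write
\[
R(t)=\rho(g_t(z),t),\qquad U(t)=u(g_t(z),t).
\]
Because $|V|\le\frac12$, the function $R$ is Lipschitz with $R'\ge\frac12$ almost everywhere. Therefore, for every Borel function $h\ge0$ and $s\le t\le1$,
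\begin{equation}\label{change}
\int_s^th(R(\tau))\,d\tau\le2\int_{R(s)}^{R(t)}h(r)\,dr.
\end{equation}
By \eqref{transport}, $U$ solves the linear equation $U'=\langle\nabla u,\nabla w\rangle\,U$. So $U$ vanishes either everywhere or nowhere, which shows that
\begin{equation}\label{levels}
g_t(\Sigma_0)=\{u(\cdot,t)=0\}\qquad\text{for }0<t\le1.
\end{equation}
The same equation, with \eqref{speed}, \eqref{change} and $|U(s)|\le CR(s)$, gives
\begin{equation}\label{growth}
|U(t)|\le|U(s)|\exp\left(\int_s^t\frac{d\tau}{4R(\tau)}\right)\le|U(s)|\sqrt{\frac{R(t)}{R(s)}}\le C\sqrt{R(s)R(t)}\qquad(s\le t\le1).
\end{equation}

\medskip\noindent\emph{Step 3: the bi-Lipschitz estimate.}
Keep $z$ and $s$ fixed, and choose $x\in E$ with $|g_s(z)-x|\le R(s)$. For $s\le t\le1$,
\[
|g_t(z)-x|\le R(s)+\tfrac12(t-s)\le R(t),
\]
so \eqref{strainbound} holds with this one point $x$ along the whole trajectory from time $s$ to time $1$. Let $e$ be a unit vector and $\xi(t)=\nabla g_t(z)\,e$. Then $\xi'=(\nabla V)\xi$ and $\xi(1)=e$, so
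\[
\frac{d}{dt}\log|\xi|=\frac{\langle(\nabla V)\xi,\xi\rangle}{|\xi|^2}.
\]
Integrating, and using \eqref{strainbound}, \eqref{growth} and \eqref{change}, we obtain
\begin{equation}\label{key}
\big|\log|\xi(s)|\big|\le C\int_{R(s)}^\infty\left(\frac{\epsilon\sqrt{R(s)}}{r^{3/2}}+\frac{a_x(r)^2}{r}\right)dr\le C\epsilon+C\int_0^\infty a_x(r)^2\,\frac{dr}{r}.
\end{equation}
By \eqref{abounds}, the right side is at most $C\epsilon$. As $z$ and $e$ are arbitrary, the derivatives of $g_s$ and $g_s^{-1}$ have norm at most $\exp(C\epsilon)$ on all of $\R^{n+1}$. Hence every $g_s$ is $(1+C\epsilon)$-bi-Lipschitz, and so is the limit $g$.

\medskip\noindent\emph{Step 4: surjectivity and {\rm(d)}.}
Let $y\in\R^{n+1}$ and $z_s=g_s^{-1}(y)$. Since $|z_s-y|\le\frac12$, the points $z_s$ converge to some $z$ along a sequence $s\to0$. By uniform convergence, $g(z)=y$. So $g$ is onto. If $y\in E$, then the trajectory of $z_s$ has $R(s)=s$ and $R(1)\le2$. Thus \eqref{growth} with $t=1$ gives $|\ell_*(z_s)|\le C\sqrt s$. In the limit $z\in\Sigma_0$, which proves (d).

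\medskip\noindent\emph{Step 5: flatness.}
Let $p=g(z)$ with $z\in\Sigma_0$, and let $0<r\le1$. By \eqref{usize}, \eqref{uderiv} and $\rho(\cdot,r)\ge r$, Lemma \ref{zeroset} applies to $f=u(\cdot,r)$ with $\delta=C\epsilon$. By \eqref{levels}, the zero set of $f$ is $Z=g_r(\Sigma_0)$. Let $P$ be its tangent plane at $q=g_r(z)$. We use \eqref{close} with $t=r$. Each point of $g(\Sigma_0)\cap B_r(p)$ is within $C\epsilon r$ of a point of $Z\cap B_{2r}(q)$, and hence within $C\epsilon r$ of $P$. Each point of $P\cap B_r(q)$ is within $C\epsilon r$ of $Z$, and hence of $g(\Sigma_0)$. Since $|p-q|\le C\epsilon r$, the plane $P+(p-q)$ verifies (c).
\end{proof}

\begin{remark}
We never used the assumption $M\subset B_1(0)$, and $E$ may be replaced by any subset of $M\cap B_{10^{-3}}(0)$ that contains the origin. Also, \eqref{carleson} was needed only for Lemma \ref{small} and to bound the last integral in \eqref{key}. Separating these two uses gives the following variant.
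\end{remark}

\begin{theorem}[cf.\ \cite{M1}, Theorem 4.8]
In Theorem \ref{main}, replace \eqref{carleson} by the assumption that $\alpha(x,r)\le\epsilon$ for all $x\in E$ and $0<r\le\frac1{10}$. Then there are an affine $n$-plane $\Sigma_0$ and a continuous bijection $g$ of $\R^{n+1}$ satisfying {\rm(a)--(d)}. If in addition $\sum_{j\ge1}\alpha(x,10^{-j})^2\le N$ for all $x\in E$, then $g$ is $\exp(C(\epsilon+N))$-bi-Lipschitz.
\end{theorem}

\begin{proof}
Theorem \ref{defining} and Steps 1, 2, 4 and 5 are unchanged. For injectivity, \eqref{gradV} and the bounds on $u$ and $w$ give $|\nabla V|\le C\epsilon/t\le1/(2t)$. By Gronwall's inequality, $|g_t(z)-g_t(z')|\ge\sqrt t\,|z-z'|$. With \eqref{close} this yields $|g(z)-g(z')|\ge\sqrt t\,|z-z'|-t$, which is positive for small $t$ if $z\ne z'$. Under the additional assumption, \eqref{monotone} gives $\alpha(x,r)\le C\alpha(x,10^{-j})$ for $10^{-j-1}<r\le10^{-j}$. The last integral in \eqref{key} is then at most $CN$, and Step 3 gives the stated constant.
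\end{proof}

\end{document}
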